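# Size-Independent Delay at Every Load in a Switch with a Constant Number of Request–Grant Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies distributed scheduling in an $n\times n$ input queued switch whose ports may exchange only a constant number of short messages, and perform only a constant number of operations, in each time slot. Under this restriction, a mean delay independent of $n$ was known for loads below $1/2$. We obtain it for every load $1-\epsilon<1$, with arbitrary rate matrices and Markov modulated arrivals. The work per port and per slot is bounded in the worst case, independently of both $n$ and $\epsilon$. The mean delay is polynomial in $1/\epsilon$.

The main tool is a distributed edge coloring algorithm that colors all but a vanishing fraction of the edges at each port, with constant work per edge. Unmatched vertices propose to a geometrically shrinking sequence of vertex sets that have been kept idle. A proposal therefore succeeds with constant probability even when the matching is nearly perfect.

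## 1 Introduction

An input queued switch must choose a matching between its inputs and outputs in every time slot. Slots are short, so practical schedulers such as PIM [3] and iSLIP [16] are distributed. The ports exchange requests and grants for a few rounds and then transmit. One would like such a scheduler to have three properties:

1. It supports every load below one.
2. Its mean delay does not grow with the number of ports.
3. Each port communicates and computes a constant amount per slot.

The QPS-$r$ algorithm of Gong, Xu, Liu and Maguluri [12] has the last two properties, with a guarantee for loads below $1/2$. Those authors point to an apparent fundamental tradeoff between complexity, throughput and delay. To our knowledge, it has been open whether all three properties can hold together. We show that they can.

### 1.1 Main contributions

The main result is Theorem 3. Let $a$ bound the peak arrival rate at a port, let $\tau$ measure the mixing time of the traffic, and let the load be at most $1-\epsilon$. Our algorithm uses $O(a)$ rounds per slot. In a round, each port sends at most one request, answers at most one, and performs $O(1)$ operations. The mean delay is $(2a\tau/\epsilon)^{O(1)}$ for every $n$.

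For i.i.d. traffic with at most one arrival per input and slot, $a=\tau=1$, so the number of rounds is an absolute constant. The ports share a clock and a frame length, which is chosen from $a,\tau,\epsilon$. They do not know the rate matrix.

The exponent in the delay bound is large, and we make no claim of practicality or of optimal dependence on $\epsilon$.

### 1.2 Related literature

MaxWeight supports all loads [17]. Frame-based scheduling achieves delay $O(\epsilon^{-2}\log n)$ [20], and better dependence on $\epsilon$ is obtained in [23, 2]. These policies are centralized. Maximal matchings support loads below $1/2$ [6] with delay independent of $n$ [19], and QPS-$r$ obtains the same guarantees with constant work per port [12].

Pick-and-compare [24] and SERENA [11] support all loads with $O(n)$ total work per slot. Their heavy-traffic behavior for fixed $n$ is determined in [14], where their scaling with $n$ is listed as unknown. Recomputing MaxWeight infrequently gives delay bounds polynomial in $n$ [22]. The distributed algorithms of [21] have an overhead that is independent of network size but grows as the load approaches one.

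Scheduling a frame is an edge coloring problem. The algorithms of [5] and [4] spend $O(\log\Delta)$ and $O(\log(1/\epsilon))$ time per edge, respectively, where $\Delta$ is the maximum degree. Both costs grow with the load in our setting.

We use several existing ideas:

- Removing matchings that cover each vertex with high probability, and then trimming degrees, follows Assadi [4].
- The analysis in Section 3 is a nibble argument [7]. Its shrinking random sets resemble those of iterative absorption [15].
- Euler splitting is due to Gabow [8], and cutting its paths into short pieces goes back to [13].
- Gajjala and Khan [9] also color heavy edges first and then arrange for the missing colors to overlap, in a weighted coloring problem.
- Lemma 2 is a local form of $h$-relation routing [10].
- Leftover packets are served by QPS-1 [12].
- To decouple an arrival from past traffic, we go back $m$ slots and use mixing, as in Mou and Maguluri [18].

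### 1.3 Notation

The letters $C,c$ denote positive absolute constants that may change from line to line. All constants in $O(\cdot)$ are absolute. We write $y=(1\pm\delta)x$ for $|y-x|\le\delta x$. A *coloring* assigns colors to some of the edges, with distinct colors on edges that share a vertex. A color is *free* at a vertex if no incident edge has it.

Section 2 presents preliminaries. Section 3 develops the coloring method for simple graphs, and Section 4 extends it to multigraphs. Section 5 proves the main result on the switch, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Concentration

Besides Chernoff bounds, we use the following standard consequence of Talagrand's inequality [1, Section 7.7].

**Lemma 1.** *Let $Y\in\{0,\dots,m\}$ be a function of independent trials. Suppose that changing one trial changes $Y$ by at most $3$. Suppose also that whenever $Y\ge y$ for an integer $y$, the outcomes of at most $2y$ trials certify this. Then*
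$$\mathbb P(|Y-\mathbb EY|>t)\le Ce^{-ct^2/m}.$$

### 2.2 Request–grant rounds

In one *round*, each port may send one request to a port on the other side of the switch. A port receives only the request of the lowest-numbered sender addressing it, and replies to that sender. The other requests are lost. Replies do not collide, because each port sends at most one request.

Messages consist of $O(1)$ words. A word holds a port number, a pointer, or an integer polynomial in the frame length. Each port may perform $O(1)$ word operations per round, including drawing private uniform random integers.

**Lemma 2.** *For every $L$, there is a protocol of $O(L)$ rounds with the following property. Suppose that port $u$ has at most $L$ requests to send, and that each of their addressees is addressed by at most $L$ requests in total. Then all requests of $u$ are delivered, except with probability $Ce^{-c\sqrt L}$.*

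The lemma is proved in Appendix A.

We describe our coloring algorithms as sequences of *phases*. In a phase, each port computes, issues requests and receives replies, and the result does not depend on the order of delivery. Each phase has a predetermined *size* $L$. A port is *within budget* if it sends at most $L$ requests, is addressed by at most $L$, and performs at most $L$ operations.

In the *ideal execution*, every request is delivered and budgets are not enforced. We analyze ideal executions first, and convert phases to rounds in Theorem 2.

## 3 Simple Graphs

### 3.1 One pass of the algorithm

Let $\Delta$ be large, and consider a simple bipartite graph with all degrees in $\{\Delta-1,\Delta\}$. For a small absolute constant $\gamma>0$, put
$$R=\lfloor\gamma\log\Delta\rfloor,\qquad \theta=\tfrac78,\qquad \ell_r=3^r4^{R-r}\quad(0\le r\le R),\qquad K=\sum_r\ell_r,$$
$$D=\frac{\Delta}{16K^2},\qquad H=\lfloor D/32\rfloor,\qquad J=K^2H,\qquad d_{ir}=D\theta^{r-i-1}\quad(i<r).$$
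Every quantity of the form $C^R$ is $\Delta^{O(\gamma)}$. Hence $H\theta^R$ and all $d_{ir}$ are at least $\Delta^{1-O(\gamma)}$, and $\Delta/1024\le J\le\Delta/512$.

Call the elements of $\mathbb Z_K$ *ranks*, and partition them into *classes* $0,\dots,R$ of sizes $\ell_0,\dots,\ell_R$. A pass consists of three parts.

**Blocks.** There is one block for each $(s,s')\in\mathbb Z_K^2$, with its own $H$ colors. Each vertex $v$ draws a uniform $z(v)\in\mathbb Z_K$. In block $(s,s')$, a left vertex has rank $z(v)+s$, and a right vertex has rank $z(v)+s'$.

**Edges.** Each edge independently draws a pair of ranks $(y,y')$. If their classes are $i<r$, in either order, the pair has probability
$$p(y,y')=\frac{\theta^{r-i-1}}{16K\ell_r}.$$
Pairs within one class have probability zero. These probabilities sum to at most one, and with the remaining probability the edge is unused. Otherwise it joins the unique block in which its left and right ends have ranks $y$ and $y'$. Within a block, $N(u,r)$ denotes the set of neighbors of $u$ of class $r$.

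**Steps.** For $r=1,\dots,R$, do the following in every block.

- Each vertex $u$ of class below $r$ proposes its free colors to distinct, uniformly chosen members of $N(u,r)$. It stays silent if it has more than $|N(u,r)|$ free colors.
- For each color, each vertex of class $r$ accepts a uniformly chosen proposal of that color, if it has one. The corresponding edge receives the color.

A vertex of class $r$ has no colored edge before step $r$, so the result is a coloring.

The setup costs $O(\Delta)$ per vertex. In particular, $p$ can be sampled from a table of size $16K\cdot96^R\le\Delta$. Since $\ell_i/K\le(3/4)^i$, an edge is assigned to step $r$ with probability
$$\frac18\sum_{i<r}\frac{\ell_i}{K}\theta^{r-i-1}\le\theta^r .$$
Thus a vertex has at most $2\theta^r\Delta$ such edges, except with probability $e^{-\sqrt\Delta}$. Its other work in step $r$ is $O(K^2+HK\ell_r)=O(\theta^r\Delta)$. The costs of the steps therefore form a geometric series.

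### 3.2 Analysis of one pass

Let $\varphi(x)=1-(1-e^{-x})/x$. Starting from $\sigma_{01}=1$, define
$$x_r=\frac1{\ell_r}\sum_{i<r}\ell_i\sigma_{ir},\qquad \sigma_{r,r+1}=e^{-x_r},\qquad \sigma_{i,r+1}=\sigma_{ir}\varphi(x_r)\quad(i<r).$$
Here $\sigma_{ir}$ will approximate the probability that a color is free at a vertex of class $i$ before step $r$. With $g(x)=x-1+2e^{-x}$, we have
$$\sum_{i\le r}\ell_i\sigma_{i,r+1}=\ell_r\,g(x_r). \tag{1}$$
Thus $x_1=4/3$ and $x_{r+1}=\frac43g(x_r)$. Since $\log 2\le g\le1$ on $[0,4/3]$, every $x_r$ lies in $[0.9,4/3]$. On this interval both $e^{-x}$ and $\varphi(x)$ exceed $1/4$, so $\sigma_{ir}\ge4^{-R-1}$.

**Theorem 1.** *After one pass, the expected number of free colors at any vertex is at most $CJ\Delta^{-c}$.*

*Proof.* Fix a block and a vertex $o$. Put $\delta_r=C_1^{r-R-1}/100$, where $C_1\ge2$ is an absolute constant chosen in Appendix B. The constant $\gamma$ is chosen after $C_1$.

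Ranks in the block are independent and uniform. For $i<r$, a vertex of class $i$ has a binomial number of neighbors of class $r$, with mean $(1\pm1/\Delta)d_{ir}$. A vertex of class $r$ has a binomial number of neighbors of class $i$, with mean $(1\pm1/\Delta)d_{ir}\ell_i/\ell_r$.

Call a vertex *balanced* if all these counts are within a factor $1\pm\delta_0$ of $d_{ir}$ or $d_{ir}\ell_i/\ell_r$, respectively. By Chernoff's bound, this fails with probability at most $e^{-\sqrt\Delta}$.

Call a vertex $w$ *$r$-typical* if the following hold before step $r$.

- **(a)** For every color and every class $i<r$ other than that of $w$, the color is free on a fraction $(1\pm\delta_r)\sigma_{ir}$ of $N(w,i)$.
- **(b)** If $w$ has class $i<r$, it has at most $H\theta^{r-i-1}$ free colors.

Every vertex is $1$-typical. The next claim is proved in Appendix B.

**Claim 1.** *Condition on the history before step $r$. Suppose all vertices within distance $3$ of $w$ are balanced and $r$-typical.*

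1. *A color free at $w$ stays free with probability $(1\pm C\delta_r)e^{-x_r}$ if $w$ has class $r$, and with probability $(1\pm C\delta_r)\varphi(x_r)$ if its class is below $r$.*
2. *The vertex $w$ is $(r+1)$-typical, except with probability $e^{-\sqrt\Delta}$.*

Let $\mathcal E_r$ be the event that all vertices within distance $3R$ of $o$ are balanced, and all those within distance $3(R+1-r)$ are $r$-typical. These balls contain at most $\Delta^{3R+1}=e^{O(\log^2\Delta)}$ vertices. By part 2 and a union bound, $\mathcal E_1,\dots,\mathcal E_R$ all hold except with probability $1/\Delta$.

Suppose $o$ has class $i$. By part 1, the probability that these events hold and a given color remains free at $o$ is at most
$$\sigma_{i,R+1}\prod_r(1+C\delta_r)\le C\sigma_{i,R+1}.$$
Averaging over $i$ and using (1), the color remains free with probability at most
$$C\ell_R/K+1/\Delta\le C(3/4)^R+1/\Delta\le C\Delta^{-c}.$$
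Summing over blocks and colors completes the proof. ∎

### 3.3 Repeating the pass

**Corollary 1.** *Let $B$ be large. Consider a simple bipartite graph of maximum degree at most $B$, in which each port owns $P\ge B$ vertices on its own side. The graph can be colored with $B$ colors so that each vertex has at most $CB^{1-c}$ uncolored edges in expectation.*

*The algorithm has $O(\log^2B)$ phases, each of size at least $P$, with total size $O(PB)$. A given port exceeds a budget with probability at most $CP(\log B)^2e^{-B^{1/4}}$.*

*Proof.* We maintain a degree bound $\Delta$, initially $B$.

Before a pass, each port pads its vertices to degree $\Delta$ using dummy vertices that it simulates privately. It lists the missing edge ends vertex by vertex, and distributes them cyclically among $2P$ dummies on the opposite side. These dummies then lack a total of $E\in[P\Delta,2P\Delta]$ ends. It distributes those in the same way among $\lceil E/\Delta\rceil$ dummies on its own side. Since $P\ge\Delta$, the padded graph is simple and has degrees in $\{\Delta-1,\Delta\}$.

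Run a pass with $J$ new colors, delete the dummies, and put $\Delta'=\Delta-J$. A vertex with more than $\Delta'$ uncolored edges discards a uniformly random subset to bring its degree down to $\Delta'$. The excess is at most its number of free colors in the pass. By Theorem 1, a given edge is discarded by a given endpoint with probability at most $CJ\Delta^{-c}/\Delta'$. Each vertex therefore loses at most $CJ\Delta^{-c}$ edges in expectation, including those discarded by its neighbors.

Repeat until $\Delta<\sqrt B$, and discard the remaining edges. The values of $J$ sum to at most $B$, which gives the bounds on colors and losses. The values of $\Delta$ decrease geometrically, so the other assertions follow from the cost bounds in Section 3.1. ∎

## 4 Multigraphs

Let $G$ be a bipartite multigraph on the ports, with maximum degree at most a large integer $M$. Each port knows its incident edges. We color large groups of parallel edges together and reduce the rest to a simple graph.

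### 4.1 The algorithm

Choose $P=2^k\in(M^{0.9}/2,M^{0.9}]$, and put
$$\eta=M^{-0.001},\qquad B=\lceil(1+2\eta)M/P\rceil,\qquad S=\lceil\eta^{-2}\rceil .$$
Then $(1+2\eta)M\le PB\le(1+3\eta)M$ and $M^{0.1}\le B\le3M^{0.1}$.

Between each pair of ports, form as many *bundles* of $B$ parallel edges as possible. The remaining $m_{uv}<B$ edges between $u$ and $v$ are *light*. Give each port $u$ exactly $P$ *items*: its bundle ends and $h_u$ additional items called *holes*. The degree bound implies
$$h_u\ge\eta P,\qquad \sum_vm_{uv}\le Bh_u-(PB-M)\le(1-\eta)Bh_u. \tag{2}$$

**Part 1: label the items.** Items receive $k$-bit labels, one bit at a time. At each level, every port pairs up items with equal current labels. It does this so that, for each label, at most one hole is paired with a non-hole.

View the pairs as nodes and the bundles as links. The components are paths and even cycles. Each component has exactly two bit assignments in which paired items differ and the ends of each bundle agree.

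Every pair draws a priority from $\{1,\dots,S^3\}$, with ties broken by identifiers. It also tosses a fair coin for its own bits, which selects one of the two assignments. Each pair then follows the assignment selected by the highest-priority pair within distance $S$. This takes $S$ phases of flooding along bundles. If the ends of a bundle receive different bits, the bundle is discarded. Its ends remain as unlinked items, which are not holes.

After $k$ levels, each port has exactly one item with each label. Let $F_u$ be the set of labels of its holes.

**Part 2: label the light edges.** A light edge $uv$ looks for a label in $F_u\cap F_v$. Say $h_u\le h_v$. In one *trial*, $u$ sends a uniform element of $F_u$, and $v$ replies whether it belongs to $F_v$. The edge takes the label of its first successful trial.

There are $s_*=\lceil\log_2(1/\eta)\rceil$ stages. In each, every pending edge makes $\lceil4P/h_v\rceil$ trials. After stage $s$, a port $w$ with more than $2^{-s}Bh_w$ pending edges *quits*: it discards them and informs their other ends. Edges still pending after the last stage are discarded.

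Finally, discard parallel light edges that have the same label. If a port has more than $B$ light edges with one label, discard all of those edges.

**Part 3: color.** A light edge $uv$ with label $\alpha$ becomes an edge between $(u,\alpha)$ and $(v,\alpha)$. The resulting graph is simple and has maximum degree at most $B$. Apply Corollary 1 to it. A light edge with label $\alpha$ and color $j$ receives the final color $(\alpha,j)$. A surviving bundle with label $\alpha$ uses $(\alpha,1),\dots,(\alpha,B)$.

This is a coloring with $PB$ colors. Keep only the first $M$ colors.

### 4.2 Analysis

**Theorem 2.** *In the ideal execution, each port has at most $CM^{1-c}$ uncolored edges in expectation. The algorithm has an implementation that always takes $O(M)$ rounds. For each port $v$, with probability at least $1-1/M$, this implementation agrees with the ideal execution at all ports within distance $2$ of $v$.*

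*Proof.* **Bundles.** Consider the radius-$S$ neighborhoods of two linked pairs. They differ in at most two nodes, and if they differ, their union has more than $S$ nodes. A tie in priorities has probability $O(1/S)$. Hence the two pairs follow different coins with probability $O(1/S)$. Over all levels, a port loses $O(kM/S)=O(\eta M)$ edges in expectation.

**Light edges.** Call a light edge $uv$ *good* if
$$|F_u\cap F_v|\ge(1-\eta/4)h_uh_v/P,$$
and *bad* otherwise. Put
$$W(u,\alpha)=\sum_v m_{uv}\frac{P}{h_v}\mathbf 1\{\alpha\in F_v\}.$$

**Claim 2.** *The expected number of bad edges at any port is at most $M^{0.6}$. For every $u$ and $\alpha$,*
$$\mathbb P\big(W(u,\alpha)>(1-\eta/2)Bh_u\big)\le M^{-0.8}.$$

The claim is proved in Appendix C.

Extend the trials of each edge to an infinite sequence, and call the first successful label, if any, its *target*. Given the sets $F_u$, the sequences are independent. The target of a good edge is uniform on $F_u\cap F_v$, so it takes any given value with probability at most $2/(\eta^2P)$.

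A good edge fails a stage with probability at most $e^{-2}$. Every quitting threshold is at least $\eta^2M/2$. By Chernoff's bound, the pending good edges at a port exceed half a threshold with probability at most $e^{-c\eta^2M}$. By Markov's inequality, its bad edges do so with probability at most $4M^{-0.4}/\eta^2$. Thus a port quits with probability at most $M^{-1/4}$.

If $W(u,\alpha)\le(1-\eta/2)Bh_u$, the conditional mean number of good edges at $u$ with target $\alpha$ is at most
$$\frac{W(u,\alpha)}{(1-\eta/4)h_u}\le(1-\eta/4)B.$$
That number reaches $B$ with probability at most $e^{-c\eta^2B}$. Each bad edge affects at most one label. By Claim 2, the expected number of labels targeted by at least $B$ edges at $u$ is therefore at most $2M^{0.6}$.

Now fix a light edge. Its target is conditionally independent of the other targets. The probability that it is good and is discarded in Part 2 is thus at most
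$$e^{-2s_*}+2M^{-1/4}+\frac{2}{\eta^2P}\big(B+4M^{0.6}\big)\le\eta .$$
The terms account for unsuccessful trials, quitting, parallel edges and overloaded labels. Including bad edges, each port loses $O(\eta M)$ edges in Part 2.

In Part 3, a port loses at most $CPB^{1-c}+3\eta M$ edges in expectation. This proves the first assertion.

**Implementation.** Forming bundles takes a constant number of phases of size $O(M)$. Part 1 has $O(kS)$ phases of size $O(P)$, and $kSP\le M$. In Part 2, a pending edge at $w$ makes at most $5P/h_w$ trials per stage. By (2) and the quitting rule, stage $s$ therefore has size $O(2^{-s}PB)$. Part 3 is covered by Corollary 1.

Altogether there are $\rho\le M^{0.003}$ phases, each of size at least $P$, with total size $O(M)$. A given port exceeds a budget with probability at most $e^{-M^{0.02}}$.

Implement each phase by Lemma 2, with the same algorithmic coins as in the ideal execution. Whatever happens, a port addresses only its neighbors in $G$ and stops work when its budget is used up. The total is $O(M)$ rounds.

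Let $\mathcal B_s$ be the ball of radius $3(\rho-s)+2$ around $v$. Then $|\mathcal B_0|\le e^{M^{0.004}}$. Suppose all its ports are within budget in the ideal execution, and the ports of $\mathcal B_{s-1}$ have their ideal states before phase $s$. Then Lemma 2 applies to every port in or adjacent to $\mathcal B_s$. If their requests are delivered, the ports of $\mathcal B_s$ have their ideal states after the phase. By induction and a union bound, the failure probability is at most
$$e^{M^{0.004}}\big(e^{-M^{0.02}}+C\rho e^{-c\sqrt P}\big)\le1/M. \qquad ∎$$

## 5 Input Queued Switch

### 5.1 Mathematical model

The switch has $n$ inputs, $n$ outputs and one queue for each input–output pair. The packets transmitted in a slot must form a matching. An input sees only its own arrivals and the messages it receives. The switch starts empty, and $Q(t)$ denotes the total number of packets present at time $t$.

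Arrivals are modulated by a finite, irreducible, aperiodic Markov chain $X_t$, with kernel $\mathsf P$ and stationary law $\pi$. Put
$$d(m)=\max_x\|\mathsf P^m(x,\cdot)-\pi\|_{\rm TV},\qquad \tau=1+\sum_{m\ge1}d(m).$$
Since $d$ is nonincreasing, $d(m)\le\tau/m$.

Given the path of $X$, the arrivals at different (input, slot) pairs are independent, with laws determined by the input and the current state. Let $\lambda_{ij}(x)$ be the mean number of arrivals from $i$ to $j$ in state $x$. For some integer $a\ge1$, we assume that each input receives at most $a$ packets per slot, and that $\sum_i\lambda_{ij}(x)\le a$ for all $j$ and $x$.

Let $\lambda_{ij}=\sum_x\pi(x)\lambda_{ij}(x)$ and $\Lambda=\sum_{ij}\lambda_{ij}>0$. The total rate $\lambda_v$ at each port $v$ is at most $1-\epsilon$. In accordance with Little's law, the *mean delay* is
$$\frac1\Lambda\limsup_{t\to\infty}\frac1t\sum_{s\le t}\mathbb E\,Q(s).$$

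For comparison, we record an elementary lower bound for pick-and-compare [24]. This algorithm samples a uniform permutation in each slot and keeps the heavier of it and the previous schedule.

**Proposition 1.** *For every fixed load $\lambda\in(0,1)$, there is i.i.d. traffic under which pick-and-compare has mean delay $n^{\Omega(\lambda n)}$ as $n\to\infty$.*

*Proof.* Let $\lambda_{ii}=\lambda_{i,i+1}=\lambda/2$, with indices modulo $n$, and put $k=\lceil\lambda n/4\rceil$. A uniform permutation contains at least $k$ of these $2n$ pairs with probability at most $2^k/k!$. With probability at least $1/2$, no such permutation is sampled in a window of $L=\lfloor k!/2^{k+1}\rfloor$ slots.

At least $n$ active queues lie outside the schedule in use when the window begins. On the event above, they receive at least $\lambda nL/2$ packets in expectation and at most $\lambda nL/4$ services. Hence $\mathbb EQ(t)\ge\lambda nL/8$ for all $t>L$. ∎

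### 5.2 The scheduling algorithm

Divide time into frames of $T$ slots. The last $b=\lfloor\epsilon T/2\rfloor$ slots of each frame are *reserved*. The first $M=T-b$ are *main* slots. Each input keeps a *pool* of leftover packets. The packets that arrive in frame $k$ are treated as follows.

1. **Admission, during frame $k+1$.** Each input announces its first $M$ packets to their outputs, using Lemma 2 with $L=2aT$. Each output admits the first $M$ announcements it receives and says so in its replies.
2. **Coloring, during frame $k+1$.** The admitted packets form a multigraph of maximum degree at most $M$. The ports apply Theorem 2 to it.
3. **Transmission, during frame $k+2$.** In main slot $j$, each input requests transmission of its packet of color $j$, if it has one. Each output grants the request it receives. All packets of frame $k$ that are not sent in the main slots join the pools.

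In a reserved slot, each input with a nonempty pool requests transmission of a uniformly chosen pool packet. Again each output grants the request it receives.

Every transmission needs a grant, so the schedule is always a matching, even if the coloring fails. Pools are arrays, with constant-time insertion, sampling and deletion. Admission, coloring and the transfer of uncolored packets to the pools take $O(aT)$ rounds per frame, which we spread over the slots. The algorithm therefore uses $O(a)$ rounds in every slot, for every large $T$.

### 5.3 Throughput and delay

**Theorem 3.** *There is an absolute constant $C_0$ with the following property. Let $n$ and $\epsilon\in(0,1)$ be arbitrary, let the traffic satisfy the assumptions of Section 5.1, and let $T\ge(2a\tau/\epsilon)^{C_0}$. Then the algorithm uses at most $C_0a$ rounds per slot, and its mean delay is at most $C_0aT/\epsilon$.*

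**Corollary 2.** *For i.i.d. traffic with at most one arrival per input and slot, an absolute constant number of rounds per slot suffices for mean delay $(2/\epsilon)^{O(1)}$, at every load $1-\epsilon$ and every switch size.*

*Proof of Theorem 3.* We first bound the loss in admission.

**Claim 3.** *Given the history before a frame, the expected number of its packets at any port that are not admitted is at most $Ca^3\tau\sqrt T/\epsilon^2$.*

The claim is proved in Appendix D.

Let $Z_v^k$ count the packets of frame $k$ at port $v$ that join the pools. Let $U_v^k$ count the pool packets at $v$ at the end of frame $k+1$. Write $|U^k|=\frac12\sum_vU_v^k$ for the total pool size.

Suppose all ports within distance $2$ of $v$ agree with the ideal coloring. Then every colored packet at $v$ is transmitted in its main slot. Moreover, $U^k$ depends only on arrivals before frame $k$ and on coins independent of those used for that frame. Claim 3 and Theorem 2 therefore give
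$$\mathbb E[Z_v^k\mid U^k]\le Ca^3\tau\sqrt T/\epsilon^2+CT^{1-c}\le b/4, \tag{3}$$
provided $C_0$ is large enough.

We use the Lyapunov function $V=\sum_vU_v^2$. Consider a reserved slot with pool counts $U_v$ at the ports and $U_{ij}$ at the pairs. Let $D_v$ indicate a departure at port $v$, and let $\beta_j$ be the probability that output $j$ is not requested. Input $i$ requests $j$ with probability $U_{ij}/U_i$, and its request then succeeds with probability at least $\beta_j$. This yields the departure inequality of [12]:
$$\mathbb E\Big[\sum_vU_vD_v\Bigm|\text{pools}\Big]\ge\sum_{ij}U_{ij}\beta_j+\sum_jU_j(1-\beta_j)=|U|. \tag{4}$$

Let $N_v^k$ count the arrivals at $v$ in frame $k$, and let $S_k$ count the pool packets served in frame $k+2$. By (3), adding $Z^k$ increases $\mathbb EV$ by at most $b\,\mathbb E|U^k|+\sum_v\mathbb E(N_v^k)^2$. Throughout the following $b$ reserved slots, the pools hold at least $|U^{k+1}|$ packets. So (4) gives
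$$\mathbb EV(U^{k+1})-\mathbb EV(U^k)\le b\,\mathbb E|U^k|-2b\,\mathbb E|U^{k+1}|+\sum_v\mathbb E(N_v^k)^2+2\mathbb ES_k. \tag{5}$$

Given $X$, the variable $N_v^k$ is a sum of independent variables in $[0,a]$, with mean at most $aT$. Hence $\mathbb E(N_v^k)^2\le2aT\,\mathbb EN_v^k$. Also $\sum_v\mathbb EN_v^k\to2\Lambda T$, and cumulative departures do not exceed cumulative arrivals. Summing (5) from the empty state, we obtain
$$\limsup_{m\to\infty}\frac1m\sum_{k\le m}\mathbb E|U^k|\le\frac{(4aT+2)\Lambda T}{b}\le\frac{Ca\Lambda T}{\epsilon}.$$
During frame $k+2$, the backlog is at most $|U^k|$ plus the arrivals of frames $k$, $k+1$ and $k+2$. These arrivals add $3\Lambda T$ to the long-run average, and the theorem follows. ∎

## 6 Conclusion

A constant number of request–grant rounds per slot suffices to run an input queued switch at any load below one, with mean delay independent of its size. Raising the load requires a longer frame, but no additional communication or computation per slot.

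Several questions remain. We have not determined the best power of $1/\epsilon$ attainable with constant work, or the smallest sufficient number of rounds. It would also be useful to let the ports choose the frame length without knowing a bound on the load.

## Appendix A: Proof of Lemma 2

Use $\lceil\sqrt L\rceil$ stages, indexed from zero, and put
$$L_j=\max\{\lceil2^{-j}L\rceil,\lceil\sqrt L\rceil\}.$$
Stage $j$ has $10L_j$ sending rounds, preceded by $O(L_j)$ rounds of local preparation. A sender with more than $L_j$ pending requests gives up. Every other sender places its pending requests in distinct, uniformly chosen sending rounds. The total length is $O(L)$.

Suppose that at the start of stage $j$, port $u$ has at most $L_j$ pending requests, and each of its addressees is addressed by at most $L_j$ pending requests. This holds for $j=0$.

For an addressee $w$, expose the rounds of the requests to $w$ one at a time. Each is uniform on at least $9L_j$ rounds, of which at most $L_j$ are already occupied at $w$. The number of lost requests to $w$ is therefore dominated by a $\mathrm{Bin}(L_j,1/9)$ variable.

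For $u$, condition on all other senders and expose its own requests one at a time. Each meets a competing request with conditional probability at most $1/9$, so the same domination holds.

Since $L_{j+1}\ge L_j/2$, the supposition carries over to the next stage, except with probability $(L+1)e^{-c\sqrt L}$. While it holds, each pending request of $u$ survives a stage with probability at most $1/9$. A union bound over stages and requests proves the lemma. ∎

## Appendix B: Proof of Claim 1

**Part 1.** We use the hypotheses only within distance $2$ of $w$. A balanced, $r$-typical vertex $u$ of class $i<r$ has at most
$$H\theta^{r-i-1}\le d_{ir}/32\le|N(u,r)|/16 \tag{6}$$
free colors, so it is not silent.

Fix a color. Its proposers choose independently, and $u$ chooses each member of $N(u,r)$ with probability $q_u=1/|N(u,r)|\le\delta_0$. Let $v$ have class $r$ and lie within distance $1$ of $w$. Sum $q_u$ over the lower-class neighbors of $v$ at which the color is free. Balance and condition (a) give
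$$\sum_uq_u=(1\pm4\delta_r)\sum_{i<r}\frac{d_{ir}\ell_i}{\ell_r}\cdot\frac{\sigma_{ir}}{d_{ir}}=(1\pm4\delta_r)x_r .$$
Thus $v$ receives no proposal of this color with probability
$$\prod_u(1-q_u)=(1\pm C\delta_r)e^{-x_r}.$$

Represent the acceptance rule by independent uniform priorities on the proposals. Given that $u$ proposes to $v$, it is accepted with probability
$$\int_0^1\prod_{u'\ne u}(1-sq_{u'})\,ds=\int_0^1e^{-sx_r}\,ds+O(\delta_r)=1-\varphi(x_r)+O(\delta_r).$$
Since $\varphi(x_r)\ge1/4$, part 1 follows.

**Part 2, condition (a).** Part 1 applies to every neighbor of $w$. Fix a color and a class $i\le r$ other than that of $w$. The expected fraction of $N(w,i)$ at which the color is free after step $r$ is $(1\pm C\delta_r)\sigma_{i,r+1}$.

Regard the destination and priority of each proposal of this color as one trial. If $i<r$, let $Y$ count the members of $N(w,i)$ whose proposal is rejected. If $i=r$, let $Y$ count the members that receive a proposal. Changing one trial changes $Y$ by at most $3$. A rejection is certified by two trials, and a received proposal by one.

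By Lemma 1, the fraction differs from its mean by more than $\delta_0\sigma_{i,r+1}$ with probability at most
$$C\exp\big(-c\,\delta_0^2\sigma_{i,r+1}^2|N(w,i)|\big)\le\exp\big(-\Delta^{1-O(\gamma)}\big).$$
Choose $C_1$ so that $C\delta_r+\delta_0\le\delta_{r+1}$. A union bound over colors and classes gives (a).

**Part 2, condition (b).** This is immediate if $w$ has class at least $r$. Suppose its class is $i<r$. Let $\mathcal H$ be the event that, for each color, at most $3/4$ of $N(w,r)$ receives that color from vertices other than $w$. Condition (a) at step $r+1$ implies $\mathcal H$, because $1-0.99e^{-4/3}<3/4$.

The event $\mathcal H$ depends only on the other vertices' proposals. Condition on them, assume $\mathcal H$, and expose the proposals of $w$ one at a time. By (6), each meets a competitor with conditional probability at most $(3/4)/(15/16)=4/5$. Since $4/5<\theta$, more than $H\theta^{r-i}$ proposals are rejected with probability at most $e^{-cH\theta^R}$.

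For small $\gamma$ and large $\Delta$, all these failure probabilities sum to at most $e^{-\sqrt\Delta}$. ∎

## Appendix C: Proof of Claim 2

Let $n_j(u,\alpha)$ count the holes of $u$ with label $\alpha$ after $j$ levels, and put
$$\xi_j(u,\alpha)=n_{j+1}(u,\alpha0)-n_{j+1}(u,\alpha1).$$
This vanishes unless a hole is paired with a non-hole. In that case it equals $\pm1$, and the pair is an end of a path.

Condition on the earlier levels and the current priorities. Each nonzero $\xi_j(u,\alpha)$ is then a fair sign determined by one coin. A path has at most two ends, so this coin is shared with at most one other such variable, which has the same label and belongs to another port. Let $\nu_{uv}$ count the pairs $(j,\alpha)$ for which $u$ and $v$ share a coin in this way. Then $\sum_v\nu_{uv}\le\sum_{j<k}2^j<P$.

For distinct ports $u,v$, define
$$Y_j=\frac{2^j}{h_uh_v}\sum_\alpha n_j(u,\alpha)n_j(v,\alpha).$$
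Then $Y_0=1$, $Y_k=P|F_u\cap F_v|/(h_uh_v)$, and
$$Y_{j+1}-Y_j=\frac{2^j}{h_uh_v}\sum_\alpha\xi_j(u,\alpha)\xi_j(v,\alpha).$$
By (2), the terms with shared coins contribute at most $\nu_{uv}/(\eta^2P)$ in absolute value. The other terms are conditionally centered and independent across labels. They form a martingale of variance at most $\sum_{j<k}8^j/(\eta P)^4\le1/(\eta^4P)$. Hence
$$\mathbb E|Y_k-1|\le\eta^{-2}\big(P^{-1/2}+\mathbb E\nu_{uv}/P\big).$$
Apply Markov's inequality, and sum over $v$ with weights $m_{uv}<B$. The expected number of bad edges at $u$ is at most
$$4\eta^{-3}\big(MP^{-1/2}+B\big)\le M^{0.6}.$$

For the second assertion, let $\alpha|_j$ be the first $j$ bits of $\alpha$, and put
$$W_j=\sum_vm_{uv}\,2^jn_j(v,\alpha|_j)/h_v .$$
Then $W_0=\sum_vm_{uv}\le(1-\eta)Bh_u$ and $W_k=W(u,\alpha)$. The increments are $\pm2^j\sum_vm_{uv}\xi_j(v,\alpha|_j)/h_v$, so $W_j$ is a martingale. Each coin occurs at most twice in an increment. Therefore
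$$\operatorname{Var}W_k\le2\sum_{j<k}4^j\sum_v\frac{m_{uv}^2}{(\eta P)^2}\le\frac{BM}{\eta^2}.$$
The event in the claim requires a deviation of at least $\eta Bh_u/2\ge\eta^2M/2$. By Chebyshev's inequality, its probability is at most $4B/(\eta^6M)\le M^{-0.8}$. ∎

## Appendix D: Proof of Claim 3

Number the slots of the frame $1,\dots,T$, and condition throughout on the earlier history. Let $\mathcal F_t$ be the history of the chain and the arrivals through slot $t$. For ports $v,w$ on opposite sides, let $A_{vw}(t)$ count the arrivals between them in slot $t$. Put $A_v(t)=\sum_wA_{vw}(t)$, and let $N_v(I)$ be the sum of $A_v(t)$ over an interval $I$.

The assumptions give
$$\mathbb E\big[(A_v(t)-\lambda_v)^2\mid\mathcal F_{t-1}\big]\le3a^2,\qquad \big|\mathbb E[A_v(t+m)-\lambda_v\mid\mathcal F_t]\big|\le a\,d(m).$$
Expanding the square yields $\mathbb E(N_v(I)-\lambda_v|I|)^2\le4a^2\tau T$ for $|I|\le T$, also conditionally on the history before $I$.

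Call $v$ *crowded on $I$* if $N_v(I)>\lambda_v|I|+\epsilon T/6$. By Chebyshev's inequality, this has conditional probability at most $p_0=144a^2\tau/(\epsilon^2T)$.

**Packets at overloaded ports.** Fix a port $v$ and a slot $t$, and put $m=\lceil\sqrt T\rceil$. Split the frame into its intersections $I_1,I_2,I_3$ with $(-\infty,t-m]$, $(t-m,t]$ and $(t,\infty)$. Since $M\ge(1-\epsilon/2)T$, a port with more than $M$ arrivals is crowded on one of these intervals. For each interval, we bound the expected number of packets arriving at $v$ in slot $t$ that have a crowded endpoint.

*The future.* Conditioning on $\mathcal F_t$ gives the bound $2ap_0$ for $I_3$.

*The recent past.* For $u\in\{v,w\}$, conditional independence gives
$$\mathbb E[A_{vw}(t)N_u(I_2)\mid X]\le(a+am)\lambda_{vw}(X_t).$$
Markov's inequality and summation over $w$ give the bound $24a^2m/(\epsilon T)$ for $I_2$.

*The distant past.* If $I_1$ is nonempty, the set $O$ of ports crowded on $I_1$ is $\mathcal F_{t-m}$-measurable. The function
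$$f(x)=\sum_w\lambda_{vw}(x)\mathbf 1\{v\in O\text{ or }w\in O\}$$
takes values in $[0,a]$. Thus $\mathbb E[f(X_t)\mid\mathcal F_{t-m}]\le\pi(f)+a\,d(m)$. Since $\mathbb E\,\pi(f)\le2p_0\lambda_v$, the bound for $I_1$ is $2p_0+a\tau/m$.

The three bounds sum to at most $Ca^3\tau/(\epsilon^2\sqrt T)$. Summing over $t$ gives the order stated in the claim.

**Undelivered announcements.** A packet whose endpoints both have at most $M$ arrivals is admitted unless its announcement is undelivered. By Lemma 2, this has probability at most $Ce^{-c\sqrt T}$, unless its input has a packet for an output with more than $2aT$ arrivals.

There are at most $aT$ choices of this second packet. Condition on $X$ and on the arrivals at the two (input, slot) pairs involved. The other arrivals at that output are a sum of independent variables in $[0,a]$, with mean at most $aT$. They exceed $2aT-2a$ with probability at most $e^{-cT}$. Undelivered announcements therefore contribute at most
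$$aT\big(Ce^{-c\sqrt T}+aTe^{-cT}\big)\le Ca^2$$
packets at $v$ in expectation. This completes the proof. ∎
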